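\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fn}{\mathfrak n}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathscr H}
\newcommand{\sU}{\mathscr U}
\newcommand{\sV}{\mathscr V}
\newcommand{\eev}{{\overline 0}}
\newcommand{\ood}{{\overline 1}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Int}{Int}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Lie supergroups, energy bounds, and highest weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

The purpose of this article is to give a short proof of the highest weight
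theorem of Neeb and Salmasian \cite[Thm.~7.3.2]{NS11}. That theorem concerns
Lie supergroups $(G,\g)$ for which $\g$ is generated by its odd part. It says
that an irreducible unitary representation is generated, and determined, by a
finite dimensional irreducible module of a Cartan subsuperalgebra. All four of
its assertions are proved below as Theorem~\ref{main}. No result of
\cite{NS11} is assumed.

The obstacle to a purely algebraic argument is that the closure of a
$\g$-module of smooth vectors need not be $G$-invariant. In \cite{NS11} this is
overcome by means of analytic vectors. Starting from their density, the
authors make the analytic vectors of a fixed radius into a Fr\'echet space,
identify it with a space of holomorphic functions, show that odd operators and
convolution operators preserve it, and develop a spectral theory inside it.
I know of no other proof of the theorem in this generality.

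It will be shown that analytic vectors can be avoided altogether. If $H$ is
the self-adjoint generator attached to an interior point of the cone generated
by the squares of odd elements, then every odd element $Q$ satisfies
\[
\|\rho(Q)v\|^2\le c_Q\langle Hv,v\rangle .
\]
This inequality and one passage to the limit show that a $\g$-submodule which
is invariant under the single group $e^{itH}$ has $G$-invariant closure
(Proposition~\ref{closure}). This is the new step. The rest follows from the
Spectral Theorem and the Poincar\'e--Birkhoff--Witt (PBW) Theorem.

Several ideas are borrowed. The closest earlier result to
Proposition~\ref{closure} is Zellner's Smooth Vector Theorem
\cite[Sec.~3.2]{NSZ17}, which implies that $G$ and $H$ have the same smooth
vectors. It suggested that one generator should suffice, and the proposition
could be deduced from it. However, it controls derivatives of all orders and
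rests on a version of Nelson's Commutator Theorem, neither of which is needed
here. Energy bounds for odd operators are familiar from the super-Virasoro
algebra \cite[Sec.~6.3]{CKL08}, and the use of invariant forms on smooth
vectors goes back to Poulsen \cite{Po72}. Looking at the edge of the spectrum
of $H$, and using a graph to prove uniqueness, are ideas from \cite{NS11}.
Lemma~\ref{shift} is an elementary case of known facts on spectral subspaces
(see \cite[Sec.~7.2]{NS11} and \cite{NSZ15}). The space of smooth vectors
killed by the negative root spaces also appears in holomorphic induction
\cite[Sec.~7]{Ni23}.

\section{Background}

This section fixes the terminology, which is that of \cite{CCTV06} and
\cite{NS11}, and records the textbook facts that will be used.

\subsection{Lie supergroups and Cartan subsuperalgebras}

A \emph{Lie supergroup} $\cG=(G,\g)$ consists of a finite dimensional real Lie
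superalgebra $\g=\g_\eev\oplus\g_\ood$, a Lie group $G$ with Lie algebra
$\g_\eev$, and a smooth action $\Ad$ of $G$ on $\g$ by even automorphisms
whose differential is $\ad$. As in \cite[Sec.~7.1]{NS11}, \emph{the group $G$
is assumed to be connected}. Submodules are always $\mathbb Z_2$-graded, and
isomorphisms of modules are even.

An element $X_0\in\g_\eev$ is \emph{regular} if the generalized kernel
$\ft_\eev$ of $\ad X_0$ on $\g_\eev$ has the least possible dimension. In that
case $\ft_\eev$ is a Cartan subalgebra of $\g_\eev$, and in particular
nilpotent \cite[Chap.~VII, \S 2]{Bo}. The corresponding \emph{Cartan
subsuperalgebra} $\ft=\ft_\eev\oplus\ft_\ood$ is the joint generalized kernel
of $\ad\ft_\eev$ on $\g$. A subalgebra $\mathfrak k\subseteq\g_\eev$ is
\emph{compactly embedded} in $\g$ if $e^{\ad\mathfrak k}$ generates a
relatively compact subgroup of $\mathrm{Aut}(\g)$.

\subsection{Unitary representations}

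A \emph{unitary representation} $(\pi,\rho,\cH)$ of $\cG$ consists of a
continuous unitary representation $\pi$ of $G$ by even operators on an
orthogonally graded Hilbert space $\cH$, and a parity preserving linear map
$\rho\colon\g\to\mathrm{End}(\cH^\infty)$ which extends $\mathsf d\pi$. Here
$\cH^\infty$ is the space of smooth vectors, which is dense by G\aa rding's
Theorem. For $Q,Q'\in\g_\ood$, $X\in\g$ and $g\in G$ one requires that
$\rho(Q)$ be symmetric and that
\begin{align}
\rho(Q)\rho(Q')+\rho(Q')\rho(Q)&=-i\rho([Q,Q']),\label{anti}\\
\pi(g)\rho(X)\pi(g)^{-1}&=\rho(\Ad(g)X).\label{cov}
\end{align}
Extend $\rho$ complex linearly to $\g^\C$. For homogeneous $Z\in\g^\C$ one has
\begin{equation}\label{adj}
\langle\rho(Z)v,w\rangle=\pm\langle v,\rho(\overline Z)w\rangle
\qquad(v,w\in\cH^\infty).
\end{equation}
Multiplying the odd operators by $e^{\pi i/4}$ makes $\cH^\infty$ a module
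over the enveloping algebra $\sU(\g^\C)$. This factor has no effect on
invariant subspaces. The union of the finite dimensional $\ft$-invariant
subspaces of $\cH^\infty$ is denoted by $\cH^\ft$.

A \emph{subrepresentation} is a closed graded $G$-invariant subspace whose
intersection with $\cH^\infty$ is $\g$-invariant. A nonzero representation is
\emph{irreducible} if its only subrepresentations are $\{0\}$ and $\cH$. An
\emph{intertwiner} between two representations is a bounded even operator
which commutes with $G$ and, on smooth vectors, with $\g$. The kernel of an
intertwiner is a subrepresentation, and by \eqref{adj} its adjoint is again an
intertwiner. Two representations are \emph{isomorphic} if there is a unitary
intertwiner between them.

\subsection{One-parameter groups}

For $Y\in\g_\eev$ let $A_Y$ be the self-adjoint operator with
$\pi(\exp tY)=e^{itA_Y}$. It extends $-i\rho(Y)$. The following standard
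criterion is \cite[Thm.~VIII.11]{RS80}.

\begin{lemma}\label{core}
Let $A$ be a self-adjoint operator, and let $D$ be a dense subspace of the
Hilbert space which lies in the domain of $A$ and is invariant under every
$e^{itA}$. Then $D$ is a core for $A$. That is, for each $u$ in the domain of
$A$ there are $u_n\in D$ with $u_n\to u$ and $Au_n\to Au$.
\end{lemma}

\section{Invariant cones and energy bounds}

Let $C\subseteq\g_\eev$ be the closed convex cone generated by the elements
$[Q,Q]$ with $Q\in\g_\ood$. From now on assume that
$\g_\eev=[\g_\ood,\g_\ood]$. By polarization the elements $[Q,Q]$ then span
$\g_\eev$, so $C$ has interior points. Fix $X_0\in\Int(C)$, and in any unitary
representation write
\[
H=A_{X_0}.
\]
The aim of this section is to bound the odd operators by $H$ and to draw two
consequences.

\subsection{The energy bound}

A smooth vector $v$ of a unitary representation defines a real linear
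functional $e_v(Y)=\langle-i\rho(Y)v,v\rangle$ on $\g_\eev$.

\begin{lemma}\label{energy}
The operator $H$ is nonnegative. For $Y\in\g_\eev$ and $Q\in\g_\ood$ there are
constants $c_Y$ and $c_Q$, independent of the representation, such that
\begin{equation}\label{bound}
|e_v(Y)|\le c_Y\langle Hv,v\rangle,\qquad
\|\rho(Q)v\|^2\le c_Q\langle Hv,v\rangle\qquad(v\in\cH^\infty).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{anti}, $e_v([Q,Q])=2\|\rho(Q)v\|^2$, so $e_v\ge0$ on $C$. In
particular $H\ge0$ on $\cH^\infty$, which is a core by Lemma~\ref{core}. Since
$X_0$ is an interior point, $cX_0\pm Y\in C$ for large $c$. This gives the
first inequality, and the second is the case $Y=\frac12[Q,Q]$.
\end{proof}

\subsection{Application to Cartan subalgebras}

The supergroup $\cG$ is \emph{$\star$-reduced} if every nonzero element of
$\g$ acts nontrivially in some unitary representation. For
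$\alpha\in\ft_\eev^*$ put
\[
\g^{\C,\alpha}=\{Z\in\g^\C\mid[Y,Z]=i\alpha(Y)Z\text{ for all }Y\in\ft_\eev\},
\]
and let $\Delta$ be the set of \emph{roots}, that is, of those $\alpha$ for
which this space is nonzero.

\begin{lemma}\label{cartan}
Suppose that $\cG$ is $\star$-reduced and $X_0$ is regular. Then $\ft_\eev$ is
abelian and compactly embedded in $\g$. Moreover
\[
\g^\C=\bigoplus_{\alpha\in\Delta}\g^{\C,\alpha},\qquad
\g^{\C,0}=\ft^\C,\qquad
\overline{\g^{\C,\alpha}}=\g^{\C,-\alpha}.
\]
\end{lemma}

\begin{proof}
For $Y\in\g_\eev$ and $Q\in\g_\ood$ set
\[
N(Y+Q)=\sup\big(|e_v(Y)|+\|\rho(Q)v\|\big),
\]
where the supremum runs over all unitary representations and all smooth
vectors $v$ with $e_v(X_0)\le1$. This seminorm on $\g$ is finite by
\eqref{bound}. If $N(Y+Q)=0$, then scaling and polarization give
$\rho(Y)=\rho(Q)=0$ in every representation. Hence $N$ is a norm. By
\eqref{cov} it is preserved by every $\Ad(g)$ which fixes $X_0$.

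It follows that the centralizer of $X_0$ in $\g_\eev$ is compactly embedded in
$\g$, so its elements are diagonalizable on $\g^\C$ with imaginary
eigenvalues. This applies to $X_0$ itself, and therefore the centralizer
equals $\ft_\eev$. For $Y\in\ft_\eev$ the restriction of $\ad Y$ to $\ft_\eev$
is both nilpotent and semisimple, hence zero. Simultaneous diagonalization of
$\ad\ft_\eev$ gives the remaining assertions.
\end{proof}

\subsection{Application to closures of submodules}

The next proposition takes the place of the theory of analytic vectors. It
holds for every unitary representation of $\cG$.

\begin{proposition}\label{closure}
Let $W\subseteq\cH^\infty$ be a $\g$-submodule which is invariant under
$e^{itH}$ for all $t\in\R$. Then the orthogonal projection $P$ onto
$\overline W$ is an intertwiner. In particular, if the representation is
irreducible and $W\ne\{0\}$, then $W$ is dense.
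\end{proposition}

\begin{proof}
The projection $P$ is even. It commutes with $e^{itH}$, so it preserves the
domain of $H$. Let $v,w\in\cH^\infty$ and $Q\in\g_\ood$. By Lemma~\ref{core},
applied in $\overline W$, there are $v_n,w_n\in W$ which converge to $Pv$ and
$Pw$ in the graph norm of $H$. The sequences $\rho(Q)v_n$ and $\rho(Q)w_n$ lie
in $W$, and by \eqref{bound} they are bounded. Using the symmetry of $\rho(Q)$
one obtains
\begin{align*}
\langle v_n,\rho(Q)w\rangle-\langle\rho(Q)v,w_n\rangle
&=\langle\rho(Q)v_n,Pw\rangle-\langle Pv,\rho(Q)w_n\rangle\\
&=\langle\rho(Q)v_n,Pw-w_n\rangle-\langle Pv-v_n,\rho(Q)w_n\rangle.
\end{align*}
The last line tends to zero. Therefore
\begin{equation}\label{weak}
\langle Pv,\rho(Q)w\rangle=\langle P\rho(Q)v,w\rangle
\qquad(v,w\in\cH^\infty).
\end{equation}
Since $\rho([Q,Q])=2i\rho(Q)^2$, two applications of \eqref{weak} give
\[
\langle P\rho(Y)v,w\rangle+\langle Pv,\rho(Y)w\rangle=0
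\qquad(v,w\in\cH^\infty)
\]
for $Y=[Q,Q]$, and hence for all $Y\in\g_\eev$ by linearity. Consequently the
function $t\mapsto\langle P\pi(\exp tY)v,\pi(\exp tY)w\rangle$ has derivative
zero. As $G$ is connected, $P$ commutes with $\pi(G)$. It therefore preserves
$\cH^\infty$, and now \eqref{weak} says that it commutes with $\rho(Q)$.
Finally, $\overline W=\ker(1-P)$ is a subrepresentation.
\end{proof}

\section{Highest weight theory}

In this section $\cG$ is $\star$-reduced and $X_0\in\Int(C)$ is regular, so
that Lemma~\ref{cartan} applies. One commutation formula is needed before the
theorem can be proved.

\subsection{Spectral theory for smooth vectors}

If $Y\in\ft_\eev$ and $Z\in\g^{\C,\alpha}$, then \eqref{cov} gives
\begin{equation}\label{exp}
\rho(Z)e^{itA_Y}v=e^{it(A_Y-\alpha(Y))}\rho(Z)v\qquad(v\in\cH^\infty).
\end{equation}

\begin{lemma}\label{shift}
For $Y\in\ft_\eev$ and $f\in C_c^\infty(\R)$, the even operator $f(A_Y)$
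preserves $\cH^\infty$, and
\[
\rho(Z)f(A_Y)v=f\big(A_Y-\alpha(Y)\big)\rho(Z)v
\qquad(Z\in\g^{\C,\alpha},\ v\in\cH^\infty).
\]
\end{lemma}

\begin{proof}
Write $f(x)=\int h(t)e^{itx}\,dt$ with $h$ integrable. Then
\[
\pi(g)f(A_Y)v=\int h(t)\,\pi(g)e^{itA_Y}v\,dt.
\]
Differentiate the integrand in $g$ along left invariant vector fields
$Z_1,\dots,Z_k$ taken from a basis of root vectors of $\g_\eev^\C$. By
\eqref{exp} the result has norm $|h(t)|\,\|\rho(Z_1)\cdots\rho(Z_k)v\|$. One
may therefore differentiate under the integral sign any number of times, so
$f(A_Y)v$ is smooth. For the formula, take $Z$ homogeneous, pair \eqref{exp}
with a smooth vector, and integrate against $h$. By \eqref{adj}, $\rho(Z)$ can
be taken out of the integral.
\end{proof}

\subsection{Application to irreducible representations}

A vector $v\in\cH^\infty$ is said to have \emph{weight} $\mu\in\ft_\eev^*$ if
$i\rho(Y)v=\mu(Y)v$ for all $Y\in\ft_\eev$. With this normalization
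$Hv=-\mu(X_0)v$, and $\g^{\C,\alpha}$ changes weights by $-\alpha$.

\begin{theorem}[Neeb--Salmasian]\label{main}
Let $\cG=(G,\g)$ be a connected $\star$-reduced Lie supergroup with
$\g_\eev=[\g_\ood,\g_\ood]$. Let $X_0\in\Int(C)$ be regular, with Cartan
subsuperalgebra $\ft$, and assume that $\alpha(X_0)\ne0$ for every nonzero
root $\alpha$. Then every irreducible unitary representation $(\pi,\rho,\cH)$
of $\cG$ has the following properties.
\begin{description}
\item[\rm(i)] The subalgebra $\ft_\eev$ is compactly embedded in $\g$, and
$\Delta\setminus\{0\}$ is the disjoint union of
$\Delta^+=\{\alpha\in\Delta\mid\alpha(X_0)>0\}$ and $-\Delta^+$.
\item[\rm(ii)] The space $\cH^\ft$ is dense in $\cH$, is the sum of its
$\ft_\eev$-weight spaces, and is an irreducible $\g$-module.
\item[\rm(iii)] The operator $i\rho(X_0)$ has a largest eigenvalue. The
corresponding eigenspace $\sV$ is a finite dimensional irreducible
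$\ft$-module with a single weight $\lambda$, and it generates $\cH^\ft$ over
$\g$. Every weight of $\cH^\ft$ has the form
$\lambda-\alpha_1-\cdots-\alpha_k$, with $k\ge0$ and not necessarily distinct
$\alpha_j\in\Delta^+$.
\item[\rm(iv)] A second irreducible unitary representation
$(\pi',\rho',\cH')$ is isomorphic to $(\pi,\rho,\cH)$ exactly when the
$\ft$-modules $\sV'$ and $\sV$ are isomorphic.
\end{description}
\end{theorem}

\begin{proof}
Part (i) follows at once from Lemma~\ref{cartan}. For the other parts, choose
$\delta>0$ with $\alpha(X_0)\ge\delta$ for all $\alpha\in\Delta^+$, and put
\[
\fn^\pm=\bigoplus_{\alpha\in\Delta^+}\g^{\C,\pm\alpha},\qquad
V=\{v\in\cH^\infty\mid\rho(\fn^-)v=0\}.
\]
The space $V$ is a $\ft$-submodule. By \eqref{exp} and Lemma~\ref{shift} it is
invariant under $e^{itA_Y}$ and $f(A_Y)$ for $Y\in\ft_\eev$ and
$f\in C_c^\infty(\R)$. By \eqref{adj} it is orthogonal to
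$\rho(\fn^+)\cH^\infty$. The PBW decomposition
$\sU(\g^\C)=\sU(\fn^+)\sU(\ft^\C)\sU(\fn^-)$ therefore gives
\begin{equation}\label{pbw}
\sU(\g^\C)L=\sU(\fn^+)L\subseteq L+V^\perp
\quad\text{for every $\ft$-submodule }L\subseteq V.
\end{equation}
So far irreducibility has not been used. If $L$ is nonzero and invariant under
$e^{itH}$, then so is $\sU(\g^\C)L$, which is then dense by
Proposition~\ref{closure}. Thus \eqref{pbw} yields
\begin{equation}\label{orth}
V\cap L^\perp=\{0\}\quad
\text{for every nonzero $e^{itH}$-invariant $\ft$-submodule }L\subseteq V.
\end{equation}

\emph{Step 1: $V\ne\{0\}$.}
Since $H\ge0$, its spectrum has a least element $m$. Choose
$f\in C_c^\infty(\R)$ with $f(m)=1$ and $f=0$ on $[m+\delta,\infty)$. Then
$f(H)\ne0$, so $f(H)v\ne0$ for some $v\in\cH^\infty$. This vector lies in $V$,
because for $\alpha\in\Delta^+$ and $Z\in\g^{\C,-\alpha}$ Lemma~\ref{shift}
gives
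\[
\rho(Z)f(H)v=f\big(H+\alpha(X_0)\big)\rho(Z)v=0.
\]

\emph{Step 2: $V$ is a finite dimensional irreducible $\ft$-module with a
single weight.}
Let $Y\in\ft_\eev$, and suppose that the spectrum of $A_Y$ on $\overline V$
contains two distinct points $x_1,x_2$. Choose $f_1,f_2\in C_c^\infty(\R)$
with disjoint supports and $f_j(x_j)=1$. Then $f_1(A_Y)V$ and $f_2(A_Y)V$ are
nonzero orthogonal subspaces of $V$. They are $\ft$-submodules by
Lemma~\ref{shift} with $\alpha=0$, and they are $e^{itH}$-invariant because
$[X_0,Y]=0$. This contradicts \eqref{orth}. Hence each $A_Y$ is a scalar on
$V$, that is, $V$ has a single weight $\lambda$.

In particular, every subspace of $V$ is $e^{itH}$-invariant. If $v\in V$ is
nonzero and homogeneous, then $L=\sU(\ft^\C)v$ has dimension at most
$2^{\dim\ft_\ood}$ by the PBW Theorem. Therefore $V=L\oplus(V\cap L^\perp)$,
and $V=L$ by \eqref{orth}.

\emph{Step 3: proof of \textup{(ii)} and \textup{(iii)}.}
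The $\g$-module $M=\sU(\g^\C)V=\sU(\fn^+)V$ is dense by
Proposition~\ref{closure}. It is spanned by the vectors
$\rho(Z_1)\cdots\rho(Z_k)v$ with $v\in V$, $Z_j\in\g^{\C,\alpha_j}$ and
$\alpha_j\in\Delta^+$. Such a vector has weight
$\lambda-\alpha_1-\cdots-\alpha_k$, so $H$ acts on it by a scalar which is at
least $-\lambda(X_0)+k\delta$. Thus $M$ is the orthogonal sum of its
$H$-eigenspaces $M_s$, the lowest of these is $V$, and
$\bigoplus_{s\le r}M_s$ is finite dimensional for every $r$.

An eigenvector of $H$ with eigenvalue $s$ which is orthogonal to $M_s$ would
be orthogonal to the dense subspace $M$. Hence $M_s=\ker(H-s)$ for every
$s\in\R$, and in particular $\sV=V$. Each $M_s$ is $\ft$-invariant, so
$M\subseteq\cH^\ft$. Conversely, a finite dimensional $\ft$-invariant subspace
of $\cH^\infty$ is spanned by eigenvectors of $H$. Hence $M=\cH^\ft$.

A nonzero $\g$-submodule of $M$ is spanned by eigenvectors of $H$, and one
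with least eigenvalue is killed by $\fn^-$. The submodule therefore meets $V$
nontrivially. By Step~2 it contains $V$, so it equals $M$.

\emph{Step 4: proof of \textup{(iv)}.}
A unitary intertwiner restricts to a $\ft$-isomorphism $V\to V'$. Conversely,
let $\Gamma\subseteq V\oplus V'$ be the graph of a $\ft$-isomorphism. Then
$\lambda=\lambda'$, so in the representation $\cH\oplus\cH'$ the group
$e^{itH}$ acts on $\Gamma$ by scalars. By Proposition~\ref{closure}, the
projection $P$ onto the closure of $\sU(\g^\C)\Gamma$ is an intertwiner. By
\eqref{pbw}, applied in $\cH\oplus\cH'$, it agrees on $V\oplus V'$ with the
orthogonal projection onto $\Gamma$.

Let $Bv$ be the second component of $P(v,0)$. Then $B\colon\cH\to\cH'$ is an
intertwiner. If $0\ne v\in V$, then $(v,0)$ is not orthogonal to $\Gamma$, so
$P(v,0)$ is a nonzero element of $\Gamma$ and $Bv\ne0$. The intertwiner $B^*B$
preserves the finite dimensional space $V$, so it has an eigenvalue $c>0$
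there. Irreducibility gives $\ker(B^*B-c)=\cH$ and $\ker B^*=\{0\}$. Hence
$c^{-1/2}B$ is a unitary intertwiner.
\end{proof}

\begin{remark}
(a) The theorem fails for disconnected groups. Tensoring $\cH$ with an
irreducible representation of dimension greater than one of a finite group $F$
gives an irreducible representation of $(G\times F,\g)$ which violates (ii).

(b) The proof in \cite{NS11} shows along the way that $\cH^\ft$ consists of
analytic vectors. This can now be read off from \eqref{bound}. Put
$F_r=\bigoplus_{s\le r}M_s$ for $r\ge0$, and let $d>0$ bound all
$\alpha(X_0)$. Then $\rho(\g)F_r\subseteq F_{r+d}$, and
$\rho([Q,Q])=2i\rho(Q)^2$ has norm at most $2c_Q(r+d)$ on $F_r$. Since
$\g_\eev$ has a basis consisting of elements $[Q,Q]$, a suitable norm on
$\g_\eev$ satisfies
\[
\|\rho(Y)^nv\|\le\|Y\|^n(r+d)(r+2d)\cdots(r+nd)\,\|v\|\qquad(v\in F_r).
\]
Thus $\sum_n\|\rho(Y)^nv\|/n!$ converges whenever $\|Y\|<1/d$.
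\end{remark}

\section{Conclusion}

Each hypothesis of the theorem has a separate role in this proof. Being
$\star$-reduced turns the energy bounds into a norm on $\g$, and this gives
the root decomposition. The condition on the roots provides the gap $\delta$.
The condition $\g_\eev=[\g_\ood,\g_\ood]$ is used twice in
Proposition~\ref{closure}: it provides an operator $H$ which dominates every
odd operator, and it carries the identity \eqref{weak} from $\g_\ood$ to
$\g_\eev$. For this reason a single first order estimate is enough to pass
from $\g$ to $G$, and no topology on the smooth or analytic vectors has to be
introduced.

\end{document}
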